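\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Af}{\mathbb A}
\newcommand{\SO}{\mathcal O}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Strong homeomorphisms and subintegrality]{An elementary proof that strong homeomorphisms of algebraic varieties are subintegral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernard, Fichou, Monnier and Quarez showed that a morphism of varieties over an algebraically closed field of characteristic zero is subintegral exactly when it induces a homeomorphism for the strong topology attached to a real closed subfield. We give a short proof from the Nullstellensatz, lying-over and Noether normalization. It uses neither Zariski's Main Theorem, nor the strong density of Zariski open sets, nor semialgebraic geometry. It also applies to algebraically closed fields with a non-trivial absolute value, in any characteristic.
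\end{abstract}

\maketitle

Consider a morphism $\pi:Y\to X$ of algebraic varieties over an algebraically closed field $k$, and write $\pi_k:Y(k)\to X(k)$ for the map on closed points. In characteristic zero we may write $k=R[\sqrt{-1}]$ with $R$ real closed. The order of $R$ then defines a topology on $X(k)$ and $Y(k)$, the $R$-topology, which is the Euclidean one when $R=\mathbb R$. Our aim is to determine by elementary means when $\pi_k$ is a homeomorphism for this topology.

The answer involves subintegral morphisms, namely the integral bijective morphisms with trivial residue field extensions. They come from the work of Andreotti and Bombieri \cite{AB} and Traverso \cite{T}, as does the seminormalization $X_Y^+$ of $X$ in $Y$. The Zariski topology does not detect them, because a Zariski homeomorphism of curves may fail to be finite; Vitulli \cite{V} showed that this does not happen for irreducible varieties of higher dimension. Bernard \cite{Be} proved that a \emph{finite} morphism of complex affine varieties is subintegral if and only if it is a Euclidean homeomorphism. The general case is the main result of Bernard, Fichou, Monnier and Quarez \cite[Thm.~5.9]{BFMQ}.

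\begin{thmx}\label{thmA}
Let $k=R[\sqrt{-1}]$ with $R$ real closed. For any morphism $\pi:Y\to X$ of algebraic varieties over $k$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\pi_k$ is a homeomorphism for the $R$-topology;
\item[(ii)] $\pi$ is subintegral;
\item[(iii)] $X_Y^+=Y$.
\end{enumerate}
\end{thmx}

The difficulty is to deduce from (i) that $\pi$ is finite. In \cite{BFMQ}, Grothendieck's form of Zariski's Main Theorem embeds $Y$ in a variety finite over $X$, and the Curve Selection Lemma shows that no point has been added. This requires knowing that a dense Zariski open set is dense for the $R$-topology, which is obtained there from resolution of singularities and semialgebraic triangulation. The converse implication rests on Weil restriction and a theorem of Delfs and Knebusch. Some of these tools have known substitutes. Over $\mathbb C$ with its usual topology, one may appeal to the comparison theorems of \cite[XII, Prop.~3.2]{SGA}. The density theorem also has proofs without resolution, see \cite[I.10]{Mu}, \cite[\S 2.1]{MB} and \cite{MZ}. We need neither the density theorem nor any enlargement of $Y$.

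The idea is to forget that $\pi$ is surjective and to prove a stronger statement, whose hypothesis passes to the closed subvarieties of $Y$.

\begin{thmx}\label{thmB}
In the setting of Theorem \ref{thmA}, suppose that $\pi_k$ is injective. Then $\pi$ is finite if and only if $\pi_k$ is a closed map for the $R$-topology.
\end{thmx}

Indeed, if $\pi_k$ is closed, Noetherian induction lets us assume that every closed subvariety $Z\subsetneq Y$ is finite over $X$. This already forces $\pi$ to be affine. In the affine case we map $X$ finitely onto an affine space. The minimal polynomial of a regular function on $Y$ then has locally bounded coefficients, so these coefficients are polynomials and the function is integral.

The steps of this proof have classical sources. The affineness argument is that of \cite[Tag 04DE]{St}. Bounding the coefficients of an equation by its roots is a standard device for analytic coverings \cite[Chap.~7]{GR}, and it underlies Jelonek's description of the non-properness set of a polynomial map \cite{Je}. For complex affine varieties, the equivalence of finiteness and topological properness is well known, see \cite[Prop.~2.4]{La}. What we contribute is the induction which joins these arguments, and a treatment of the affine case that needs no compactness and so works for every $R$.

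Section \ref{sect-inj} contains two lemmas on injective morphisms, and Theorem \ref{thmB} is proved in Section \ref{sect-top}. In Section \ref{sect-homeo} we deduce Theorem \ref{thmA}. We also recover from \cite{BFMQ} the radiciality of Zariski homeomorphisms and the criteria for a homeomorphism to be an isomorphism, without using Vitulli's theorem. Section \ref{sect-pos} deals with positive characteristic.

\medskip

Throughout, $k$ is algebraically closed, and a variety is a reduced separated $k$-scheme of finite type. It may be reducible and need not be quasi-projective.

\section{Subintegrality and injective morphisms}\label{sect-inj}

We fix the vocabulary, and then draw two consequences of the injectivity of $\pi_k$. In this section the characteristic is arbitrary and the only topology is Zariski's.

\medskip

{\bf Notation and terminology.}
We write $k(x)$ for the residue field at a point $x$, and $k[X]$ for the coordinate ring of an affine variety $X$. Closed subsets carry their reduced structure. Finite and integral morphisms are affine by definition; for varieties the two notions agree.

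\subsection{Reminder on integral extensions and seminormalization}

We rely on three textbook results, see \cite[Chap.~5 and 7]{AM} and \cite[Chap.~I]{Mu}.
\begin{itemize}
\item \emph{Nullstellensatz.} A non-empty $k$-scheme of finite type has a $k$-point. If $I$ is an ideal of a finitely generated $k$-algebra, an element vanishing at all the $k$-points where $I$ vanishes has a power in $I$.
\item \emph{Lying-over.} If $A\subset B$ is an integral extension of finitely generated $k$-algebras, every $k$-point of $\Sp A$ lifts to a $k$-point of $\Sp B$. A finite morphism is closed and has finite fibers.
\item \emph{Noether normalization.} A non-zero finitely generated $k$-algebra is finite over a polynomial subalgebra.
\end{itemize}

\begin{defn}
A morphism of varieties $\pi:Y\to X$ is
\begin{enumerate}
\item \emph{radicial} if it is injective and $k(\pi(y))\to k(y)$ is algebraic and purely inseparable for all $y\in Y$;
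\item \emph{weakly subintegral} if it is integral, surjective and radicial;
\item \emph{subintegral} if it is integral, bijective, and $k(\pi(y))=k(y)$ for all $y\in Y$.
\end{enumerate}
\end{defn}

The last two notions coincide in characteristic zero. The same words are used for ring extensions. The seminormalization $A_B^+$ of an extension $A\subset B$ is the largest intermediate ring subintegral over $A$ \cite{T}. For a dominant morphism $\pi:Y\to X$, applying this construction to $\SO_X\subset\pi_*\SO_Y$ gives a factorization $Y\to X_Y^+\to X$ whose second arrow is subintegral. We write $X_Y^+=Y$ when $\pi$ is dominant and the first arrow is an isomorphism.

\begin{rem}\label{rem-plus}
The equality $X_Y^+=Y$ only restates that $\pi$ is subintegral. It implies subintegrality by what was just said. Conversely, a subintegral morphism is given over each affine open subset of $X$ by a subintegral extension $A\subset B$, and then $A_B^+=B$.
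\end{rem}

\subsection{Injectivity on closed points}

The first lemma combines the Nullstellensatz with Grothendieck's diagonal criterion \cite[Prop.~3.7.1]{EGA}, whose proof we include.

\begin{lem}\label{lem-rad}
Let $\pi:Y\to X$ be a morphism of varieties with $\pi_k$ injective. Then the diagonal $\Delta:Y\to Y\times_XY$ is surjective and $\pi$ is radicial.
\end{lem}

\begin{proof}
The diagonal is a closed immersion. The complement of its image has no $k$-point, so it is empty. Let $K$ be a field and let $u,v:\Sp K\to Y$ satisfy $\pi u=\pi v$. Since $\Sp K$ is reduced, $(u,v)$ factors through $\Delta$, that is, $u=v$.

If $y,y'\in Y$ have the same image $x$, we embed $k(y)$ and $k(y')$ in a common extension $K$ of $k(x)$ and obtain $y=y'$. Likewise $k(y)$ has only one $k(x)$-embedding into an algebraic closure of $k(y)$, so it is algebraic and purely inseparable over $k(x)$.
\end{proof}

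\begin{cor}\label{cor-sub}
A morphism of varieties $\pi$ is weakly subintegral if and only if $\pi$ is finite and $\pi_k$ is bijective.
\end{cor}

\begin{proof}
If $\pi$ is bijective then so is $\pi_k$, because a non-empty fiber over a $k$-point contains a $k$-point. Conversely, let $\pi$ be finite with $\pi_k$ bijective. Its image is closed and contains all $k$-points, so $\pi$ is surjective. It is radicial by Lemma \ref{lem-rad}.
\end{proof}

The second lemma is a variant of \cite[Tag 04DE]{St}. It assumes nothing about the image of $Y$ itself, which makes it suitable for an induction.

\begin{lem}\label{lem-aff}
Let $\pi:Y\to X$ be a morphism of varieties with $\pi_k$ injective. If $\pi(Z)$ is closed for every closed subset $Z\subsetneq Y$, then $\pi$ is affine.
\end{lem}

\begin{proof}
We may assume $Y\neq\emptyset$. Let $x\in X(k)$. As $\pi_k^{-1}(x)$ has at most one element, it lies in a non-empty affine open subset $V$ of $Y$. The set $\pi(Y\setminus V)$ is closed by hypothesis. It does not contain $x$, since $\pi^{-1}(x)\setminus V$ has no $k$-point. Choose an affine open neighborhood $U$ of $x$ disjoint from it. Then $\pi^{-1}(U)\subset V$, so $\pi^{-1}(U)\simeq V\times_XU$. This is closed in $V\times_kU$ because $X$ is separated, hence it is affine. The sets $U$ so obtained cover $X(k)$, and therefore $X$.
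\end{proof}

\section{Strong topology and finite morphisms}\label{sect-top}

This section proves Theorem \ref{thmB}. We fix a real closed field $R$ with $k=R[\sqrt{-1}]$. Topological terms applied to sets of $k$-points now refer to the $R$-topology, and all radii and bounds are elements of $R$.

\subsection{The $R$-topology}

For $u,v\in R$, put $|u+v\sqrt{-1}|=\sqrt{u^2+v^2}$. We use only two properties of the map $|\cdot|:k\to R_{\geq0}$.
\begin{enumerate}
\item[(V1)] It vanishes exactly at $0$, and $|ab|=|a||b|$, $|a+b|\leq|a|+|b|$.
\item[(V2)] The disc $\{a\in k: |a|<\varepsilon\}$ is infinite for every $\varepsilon>0$.
\end{enumerate}
The open balls of the norm $\|y\|=\max_j|y_j|$ define a topology on $k^n$, which is the order topology of $R^{2n}$. It induces the $R$-topology on the closed points of affine varieties, and then on those of all varieties by gluing. Morphisms induce continuous maps. Open and closed subvarieties give open and closed subspaces respectively.

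By (V2), a non-empty open subset of $k^n$ contains a product of infinite sets. Hence a non-zero polynomial cannot vanish identically on it.

We call a morphism $\pi$ \emph{$R$-closed} if $\pi_k$ maps closed sets to closed sets. This property is local on the target and stable under composition. It persists when we restrict $\pi$ to a closed subvariety of the source, or replace the target by a closed subvariety containing the image.

\subsection{Finite morphisms are closed}

The next lemma is \cite[Lem.~4.5]{BFMQ}. Over valued fields it is usually derived from the continuity of roots \cite[\S 2.2]{MB}. We give a direct proof.

\begin{lem}\label{lem-closed}
A finite morphism of varieties $\pi:Y\to X$ is $R$-closed.
\end{lem}

\begin{proof}
We may assume that $X$ is affine and that $Y$ is a closed subvariety of $\Af^n_k$, with $n\geq1$. Fix $x\in X(k)$. Any $f\in k[Y]$ satisfies an equation $f^m+a_1f^{m-1}+\dots+a_m=0$ with $a_i\in k[X]$. Dividing by $f(y)^{m-1}$ when $|f(y)|>1$, we find
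$$|f(y)|\leq 1+\sum_i|a_i(\pi(y))|\qquad\text{for all }y\in Y(k).$$
Thus $f$ is bounded on the preimage of a neighborhood of $x$.

If $g\in k[Y]$ vanishes on $\pi_k^{-1}(x)$, the Nullstellensatz gives $g^N=\sum_ib_if_i$ with $N\geq1$, $f_i\in k[Y]$, $b_i\in k[X]$ and $b_i(x)=0$. The $f_i$ are bounded as above and the $b_i$ are continuous. So for every $\eta>0$, we have $|g|<\eta$ on the preimage of some neighborhood of $x$.

Now let $C\subset Y(k)$ be closed with $x\notin\pi_k(C)$, and write $\pi_k^{-1}(x)=\{z_1,\dots,z_r\}$. Choose $\varepsilon>0$ such that $\|y-z_l\|\geq\varepsilon$ for all $y\in C$ and all $l$. The finitely many functions
$$y\mapsto\prod_{l=1}^r(y_{j_l}-z_{l,j_l}),\qquad 1\leq j_1,\dots,j_r\leq n,$$
vanish on $\pi_k^{-1}(x)$, and the largest of their moduli at $y$ is $\prod_l\|y-z_l\|$. Taking $\eta=\varepsilon^r$, we get a neighborhood $W$ of $x$ such that
$$\prod_{l=1}^r\|y-z_l\|<\varepsilon^r\qquad\text{for all }y\in\pi_k^{-1}(W).$$
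(For $r=0$ this says that $\pi_k^{-1}(W)$ is empty.) Hence $W$ does not meet $\pi_k(C)$.
\end{proof}

\subsection{Closed injective morphisms are finite}

We begin with affine varieties.

\begin{prop}\label{prop-affine}
Let $\pi:Y\to X$ be an $R$-closed morphism of affine varieties with $\pi_k$ injective. Then $\pi$ is finite.
\end{prop}

\begin{proof}
The ring $k[X]$ is Noetherian, and $k[Y]$ embeds in the product of the coordinate rings of the irreducible components of $Y$. So we may assume $Y$ irreducible. Replacing $X$ by the Zariski closure of $\pi(Y)$, we may also assume $k[X]\subset k[Y]$.

Let $P\subset k[X]$ be a polynomial ring in $d$ variables over which $k[X]$ is finite, and let $q:Y\to X\to\Af^d_k$ be the composite morphism. The fibers of $q_k$ are finite, and $q$ is $R$-closed by Lemma \ref{lem-closed}. By Lemma \ref{lem-rad} at the generic point of $Y$, the field $\Frac k[Y]$ is algebraic over $\Frac k[X]$, hence over $\Frac P$. Let $f\in k[Y]$ and let
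$$\mu=T^m+c_1T^{m-1}+\dots+c_m$$
be its minimal polynomial over $\Frac P$. It suffices to show that every $c_j$ lies in $P$, for then $f$ is integral over $k[X]$.

Choose a non-zero $s\in P$ such that $P_s=P[1/s]$ contains the coefficients of $\mu$ and those of the minimal polynomials of a finite set of generators of the $k$-algebra $k[Y]$. Then $k[Y]_s$ is integral over $P_s$, and so over $P_s[f]$. Since $\mu$ is monic, Euclidean division gives $P_s[f]\simeq P_s[T]/(\mu)$. The $k$-points of this ring are the pairs $(t,\lambda)\in k^d\times k$ with $s(t)\neq0$ and $\mu(t,\lambda)=0$. By lying-over,
\begin{equation}\label{eq-roots}
\text{if $s(t)\neq0$, every root of $\mu(t,T)$ is a value of $f$ on $q_k^{-1}(t)$.}
\end{equation}

Suppose that $c_j\notin P$, and write $c_j=a/b$ with $a,b\in P$ coprime. Then $b$ divides no power of $a$, so the Nullstellensatz gives $\tau\in k^d$ with $b(\tau)=0$ and $a(\tau)\neq0$. Choose $M>0$ such that $|f|<M$ on the finite set $q_k^{-1}(\tau)$. The set $C=\{y\in Y(k):|f(y)|\geq M\}$ is closed, hence so is $q_k(C)$. Therefore
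$$W=\Big\{t\in k^d\setminus q_k(C)\ :\ |a(t)|>\binom mjM^j\,|b(t)|\Big\}$$
is open. It contains $\tau$, so it also contains a point $t$ with $s(t)b(t)\neq0$. As $t\notin q_k(C)$, all the roots of $\mu(t,T)$ have modulus less than $M$ by \eqref{eq-roots}. Up to sign, $c_j(t)$ is their $j$-th elementary symmetric function, so $|c_j(t)|\leq\binom mjM^j$. This contradicts $t\in W$.
\end{proof}

We can now prove Theorem \ref{thmB}.

\begin{thm}\label{thm-finite}
Let $\pi:Y\to X$ be a morphism of varieties with $\pi_k$ injective. Then $\pi$ is finite if and only if it is $R$-closed.
\end{thm}

\begin{proof}
One implication is Lemma \ref{lem-closed}. Suppose that $\pi$ is $R$-closed. Its restriction to any closed subvariety of $Y$ is again $R$-closed and injective on $k$-points. By Noetherian induction, we may assume that every closed subvariety $Z\subsetneq Y$ is finite over $X$. Each such $Z$ then has Zariski closed image, so $\pi$ is affine by Lemma \ref{lem-aff}. Proposition \ref{prop-affine}, applied over each affine open subset of $X$, shows that $\pi$ is finite.
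\end{proof}

\begin{ex}
Let us follow the argument on the usual non-finite Zariski homeomorphism \cite[Ex.~3.5]{BFMQ}. Here $X$ is the nodal curve $y^2=x^2(x+1)$, $Y=\Af^1_k\setminus\{1\}$ and $\pi(z)=(z^2-1,z^3-z)$. Take $P=k[x]$ and $f=1/(z-1)$. Then
$$\mu=T^2-\frac2x\,T-\frac1x.$$
The pole at $x=0$ shows that $f$ is unbounded above every neighborhood of the node, although the fiber over the node is a single point. So $\pi$ is not $R$-closed.
\end{ex}

\section{Homeomorphisms and subintegrality}\label{sect-homeo}

We keep $k=R[\sqrt{-1}]$. We first prove Theorem \ref{thmA}, and then turn to the statements which accompany it in \cite{BFMQ}.

\subsection{Main result}

\begin{thm}\label{thm-main}
For a morphism of varieties $\pi:Y\to X$, these conditions are equivalent:
\begin{enumerate}
\item $\pi_k$ is a homeomorphism for the $R$-topology;
\item $\pi$ is subintegral;
\item $X_Y^+=Y$.
\end{enumerate}
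\end{thm}

\begin{proof}
The map $\pi_k$ is continuous, so (1) means that it is bijective and closed. By Theorem \ref{thm-finite}, this holds if and only if $\pi_k$ is bijective and $\pi$ is finite. As the characteristic is zero, this is (2) by Corollary \ref{cor-sub}. Finally, (2) and (3) are equivalent by Remark \ref{rem-plus}.
\end{proof}

In particular (1) does not depend on $R$. It also implies that $\pi$ is a Zariski homeomorphism, since $\pi$ is then finite and bijective.

\subsection{From homeomorphisms to isomorphisms}

Let $\pi:Y\to X$ be dominant. One calls $X$ \emph{seminormal in $Y$} if $X_Y^+\to X$ is an isomorphism. One calls $X$ \emph{saturated in $Y$} if, for every Zariski open $U\subset X$, with $A=\SO_X(U)$ and $B=\SO_Y(\pi^{-1}(U))$, each $b\in B$ such that $b\otimes1-1\otimes b$ is nilpotent in $B\otimes_AB$ belongs to $A$. We recover \cite[Cor.~5.10, Prop.~5.12 and Cor.~5.13]{BFMQ}.

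\begin{cor}\label{cor-iso}
Let $\pi:Y\to X$ be a morphism of varieties.
\begin{enumerate}
\item If $\pi_k$ is a homeomorphism for the $R$-topology, then $\pi$ is an isomorphism exactly when $X$ is seminormal in $Y$.
\item If $\pi$ is a Zariski homeomorphism, then it is radicial, and it is an isomorphism exactly when $X$ is saturated in $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the equality $X_Y^+=Y$ of Theorem \ref{thm-main}.

In (2), the morphism $\pi$ is radicial by Lemma \ref{lem-rad} and affine by Lemma \ref{lem-aff}. Let $A\subset B$ be the extension it defines over an affine open subset of $X$. For $b\in B$, the element $b\otimes1-1\otimes b$ vanishes on the diagonal, which contains every point of $\Sp(B\otimes_AB)$ by Lemma \ref{lem-rad}. It is therefore nilpotent. If $X$ is saturated in $Y$ we get $A=B$, so $\pi$ is an isomorphism. The converse is immediate.
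\end{proof}

\section{Homeomorphisms in positive characteristic}\label{sect-pos}

We now let $k$ have any characteristic. The proof of Corollary \ref{cor-iso}(2) uses only Section \ref{sect-inj}, so it remains valid and gives \cite[Prop.~6.1 and Cor.~6.2]{BFMQ}.

In positive characteristic there is no real closed subfield, but a strong topology can come from an absolute value. In that setting, Moret-Bailly \cite{MB} showed that $\pi_k$ is open if and only if $\pi$ is universally open. Our proof gives the corresponding statement for homeomorphisms.

\begin{thm}
Let $k$ be an algebraically closed field with a non-trivial absolute value $|\cdot|:k\to\mathbb R_{\geq0}$. A morphism of varieties $\pi$ over $k$ is weakly subintegral if and only if $\pi_k$ is a homeomorphism for the topology defined by $|\cdot|$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{thm-finite} uses only that $k$ is algebraically closed and that $|\cdot|$ takes its values in an ordered field and satisfies (V1) and (V2). Here (V1) holds by definition. For (V2), choose $a$ with $0<|a|<1$: its powers are distinct and tend to $0$. Hence $\pi_k$ is a homeomorphism if and only if it is bijective and $\pi$ is finite. We conclude by Corollary \ref{cor-sub}.
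\end{proof}

\end{document}
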